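\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Local Virial Theorem for Trapped Unitary Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virial theorem gives the energy of a trapped two-component
Fermi gas at a broad Feshbach resonance in terms of the cloud
profile. It describes a uniform dilation of the cloud, and its
extension to other deformations has rested on the local density
approximation. We derive this extension from the zero-range
Hamiltonian. For a smooth displacement field $\bv$, we prove that
$\langle\bv\cdot\nabla U\rangle=\frac23\int{\cal E}\,\nabla\cdot\bv$,
where $U$ is the trapping potential and ${\cal E}$ is the internal
energy density, up to an error that is bounded in terms of the
cloud profile. The bound holds for {\it every} temperature and spin
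mixture. The profile therefore determines the spatial distribution
of the energy as well as its total. In a harmonic trap with largest
frequency $\omega$, the energy per atom obeys
$|E-3m\omega_z^2\langle z^2\rangle|\le C\sqrt{\hbar\omega E}$, where
$C$ is an absolute constant, for any atom number and aspect ratio.
At finite scattering length, the proof yields Tan's pressure
relation in local form.
\end{abstract}

\maketitle

A Fermi gas is unitary when atoms of opposite spin interact with
infinite scattering length and negligible range. The interaction
then supplies no length scale, and the thermodynamics is
universal~\cite{Ho}. One consequence is that a trapped unitary gas
obeys the same virial theorem as an ideal gas~\cite{TKT}. This
allows the energy of a strongly correlated system to be measured
without knowing its equation of state~\cite{Luo}.

Thomas, Kinast, and Turlapov obtained the theorem in the local
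density approximation (LDA), in which a scalar pressure
$2{\cal E}/3$ balances the trapping force~\cite{TKT}. This balance
can be written as
\begin{equation}
\langle\bv\cdot\nabla U\rangle=\frac23\int d^3x\,{\cal E}\,\nabla\cdot\bv
\label{eq:balance}
\end{equation}
for every displacement field $\bv(\bx)$. The brackets denote an
average over the normalized density profile of both spin states,
and ${\cal E}$ is the density of kinetic plus interaction energy,
divided by the atom number. The choice $\bv=\bx$ gives the energy
per atom,
\begin{equation}
E=\left\langle U+\tfrac12\,\bx\cdot\nabla U\right\rangle .
\label{eq:global}
\end{equation}
Other choices give much more. They determine ${\cal E}(\bx)$, and
they show that the three axes contribute equally, so that
$E=3m\omega_z^2\langle z^2\rangle$ in a harmonic trap.

The LDA, however, is an assumption. It fails under tight
confinement, and it omits the surface tension that deforms a
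phase-separated mixture~\cite{DeSilva}. A deformed Fermi surface
has also been proposed as a source of distortion~\cite{Haque}. Since
the phases of the polarized gas are not rigorously known, a bound on
such effects should not rely on knowing them.

For the single field $\bv=\bx$, the LDA is unnecessary. Proofs for
harmonic traps are due to Werner and Castin and to
Chevy~\cite{WC}, and to Son~\cite{Son}. Thomas extended Son's
argument to general traps and spin mixtures~\cite{Thomas}, at the
price of giving up the equivalence of the axes. Tan~\cite{Tan} and
Braaten and Platter~\cite{BP} included a finite scattering length,
Werner treated general interactions~\cite{Werner}, and Peng treated
nonequilibrium states~\cite{Peng}. All of these results concern
uniform dilations. Exact local force balances are also
known~\cite{Hermann}, but they contain stresses and interparticle
forces that the energy density does not fix. Very recently, Goto
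proved that the zero-range gas is stable for all atom numbers and
that its ground state energy has a thermodynamic
limit~\cite{Goto}, solving a problem raised in Ref.~\cite{MS}.

Here we prove Eq.~\ref{eq:balance} for general smooth fields, with
an error bound that holds for a finite cloud at any temperature and
polarization. We also restore the equivalence of the axes, with an
error that is uniform in the aspect ratio. The results are
Eqs.~\ref{eq:local} and~\ref{eq:oneaxis}. The method is to cut the
cloud along planes and to slide or dilate the pieces, which cannot
lower the energy of an equilibrium state. The difficulty is that an
ordinary cut costs infinite energy, because it separates pairs whose
wave function diverges at contact. We proceed in three steps. We
write the energy as the integral of a positive density, use this to
control the crowding of the atoms, and then construct a cut that
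keeps close pairs together.

Consider $N=N_\uparrow+N_\downarrow$ atoms of mass $m$, in units
where $\hbar^2/2m=1$. Throughout, $C$ denotes an absolute constant
whose value may change from line to line. Let $(ij)$ denote a pair
of opposite spin, with separation $r_{ij}$ and midpoint
$\mathbf{R}_{ij}$. Let ${\cal D}$ be the set of wave functions,
antisymmetric within each spin state, for which
$\Psi\prod_{(ij)}r_{ij}$ is Lipschitz with compact support. We
require the support to exclude configurations in which two atoms of
equal spin coincide or two different $r_{ij}$ vanish. Near a
contact, $\Psi=\xi_{ij}/(8\pi r_{ij})+O(1)$, where $\xi_{ij}$
depends on $\mathbf{R}_{ij}$ and the other positions. For a weight
$\varphi(\bx)$ that is bounded together with its second derivatives,
define
\begin{equation}
Q_\varphi[\Psi]=\lim_{\eta\to0}\Bigg\{\int_{{\rm all}\ r_{ij}>\eta}
\sum_i\varphi(\bx_i)|\nabla_i\Psi|^2
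-\sum_{(ij)}\frac1\eta\int_{r_{ij}=\eta}
[\varphi(\bx_i)+\varphi(\bx_j)]\,|\Psi|^2\Bigg\}.
\label{eq:form}
\end{equation}
The last integral is over the sphere $r_{ij}=\eta$, the midpoint,
and the other positions. The form $Q=Q_1$ is the usual zero-range
energy, whose natural boundary condition is that of Bethe and
Peierls with $1/a=0$. We show below that it is nonnegative and
closable. The Hamiltonian is the form sum of its closure and
$\sum_iU(\bx_i)$.

The gas is in a Gibbs state or a ground state at fixed $N_\uparrow$
and $N_\downarrow$. An overbar denotes the average of a many-body
quantity in this state, divided by $N$. The internal energy per atom
is $K=\overline{Q}$, and its density is defined by
$\int\varphi\,{\cal E}=\overline{Q_\varphi}$.

We take $U$ to be continuously differentiable and bounded below,
with $\int e^{-\beta U}<\infty$ for all $\beta>0$. Choose a length
$L$, typically a cloud radius, and a function $b(\bx)$ such that
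\begin{equation}
|\boldsymbol{\Delta}\cdot\nabla U(\bx)|\le\theta\,b(\bx),\qquad
|U(\bx+\boldsymbol{\Delta})-U(\bx)-\boldsymbol{\Delta}\cdot\nabla U(\bx)|
\le\theta^2\,b(\bx)
\label{eq:trap}
\end{equation}
whenever $0\le\theta\le1/2$ and $|\Delta_\nu|\le\theta(|x_\nu|+L)$
for $\nu=x,y,z$. Such a function exists for every twice continuously
differentiable trap. We assume that its average is finite, and set
\begin{equation}
B=\langle b\rangle,\qquad d=\hbar/\sqrt{2mB}.
\label{eq:scales}
\end{equation}
Both quantities are computed from the cloud profile. In the examples
below, $B$ is of order $E$, and $d$ is a typical de Broglie
wavelength. We assume that $d/L$ is smaller than a fixed absolute
constant.

The first step is a positive representation of $Q$ on ${\cal D}$.
Single out one up atom at $\bx$, and let $X'$ be the positions of
the other up atoms. At fixed $X'$, regard
$\psi(\bx)=\sqrt{N_\uparrow}\,\Psi$ as a vector in the Fock space of
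the down atoms. Likewise, let $\xi(\bx)$ be
$\sqrt{N_\uparrow N_\downarrow}$ times the amplitude $\xi_{ij}$ for a
contact at $\bx$ between this atom and the first down atom. Let
$g_t(\bx)=(4\pi t)^{-3/2}e^{-\bx^2/4t}$ be the heat kernel, and let
$c_t(\bx)$ annihilate a down atom in the orbital
$g_t(\,\cdot-\bx)$. With $u_t=-\nabla^2g_t*\psi$, define
\begin{equation}
e_\uparrow=2|u_t|^2-2\,{\rm Re}\,(\xi,c_tu_t)
+\tfrac12(8\pi t)^{-3/2}|\xi|^2 .
\label{eq:density}
\end{equation}
A fermionic annihilation operator is bounded by the norm of its
orbital, which here is $(8\pi t)^{-3/4}$. Hence
$e_\uparrow\ge\frac12[\,2|u_t|-(8\pi t)^{-3/4}|\xi|\,]^2$. In
particular, for every $\bx$, $X'$, and $t$,
\begin{equation}
|u_t|^2\le C\,(e_\uparrow+t^{-3/2}|\xi|^2),\qquad
|\xi|^2\le C\,t^{3/2}(e_\uparrow+|u_t|^2).
\label{eq:pointwise}
\end{equation}
Define $e_\downarrow$ by exchanging the spins. We claim that
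\begin{equation}
Q[\Psi]=\int_0^\infty dt\left(\int e_\uparrow+\int e_\downarrow\right),
\label{eq:positive}
\end{equation}
where the inner integrals are over $\bx$ and $X'$.

To verify this, restrict the integral to $t>\eta$. The cross terms
for the two spins add to a total derivative in $t$. With
$\mathbf{p}_l=-i\nabla_l$, the result is
\begin{equation}
\sum_l(\Psi,p_l^2e^{-2\eta p_l^2}\Psi)
+\sum_{(ij)}\left[-2\,{\rm Re}\big(\Psi,e^{-\eta(p_i^2+p_j^2)}
\xi_{ij}\delta^{(3)}(\mathbf{r}_{ij})\big)
+\|\xi_{ij}\|^2\!\int\!\frac{d^3k}{(2\pi)^3}\frac{e^{-2\eta k^2}}{2k^2}\right].
\label{eq:cutoff}
\end{equation}
Write $\Psi=\Psi_0+\sum\Psi_{ij}$, where $\Psi_{ij}$ is
$\xi_{ij}/(8\pi r_{ij})$ times a smooth cutoff in $r_{ij}$. Then
$\Psi_0$ is bounded and has a square integrable gradient. We take
the cutoff so narrow that the supports of the $\Psi_{ij}$ are
separated. Terms involving two different $\Psi_{ij}$ are then absent
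from $Q$, and they vanish in Eq.~\ref{eq:cutoff} as $\eta\to0$ by
the decay of the heat kernel. It is thus enough to treat
$\Psi=\Psi_0+\Psi_{ij}$, whose derivatives with respect to
$\mathbf{R}_{ij}$ and the other positions are square integrable.

Put $\mathbf{p}_{i,j}=\mathbf{P}/2\pm\mathbf{k}$. The second
derivatives of $k^2e^{-2\eta k^2}$ are bounded uniformly in $\eta$.
Therefore $p_i^2e^{-2\eta p_i^2}+p_j^2e^{-2\eta p_j^2}-2k^2e^{-2\eta k^2}$
is bounded by $CP^2$, and it tends to $P^2/2$. Also,
$e^{-\eta(p_i^2+p_j^2)}-e^{-2\eta k^2}$ tends to zero, and for
$\eta\le1$ it is bounded by $CP^2/(1+k^2)$, where $1/(1+k^2)$ is
square integrable. By dominated convergence, the limit of
Eq.~\ref{eq:cutoff} is the kinetic energy of the midpoint and the
other atoms, plus
$$\lim_{\eta\to0}\int 2k^2e^{-2\eta k^2}
\left|\hat\Psi-\frac{\hat\xi_{ij}}{2k^2}\right|^2
=2\left\|\nabla_{\mathbf{r}}\left(\Psi-\frac{\xi_{ij}}{8\pi r}\right)\right\|^2 .$$
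In Eq.~\ref{eq:form}, an integration by parts turns the relative
kinetic energy and the surface term into
$2\int_{r>\eta}r^{-2}|\nabla_{\mathbf{r}}(r\Psi)|^2$. This expression
is unchanged when $\xi_{ij}/8\pi r$ is subtracted from $\Psi$, after
which the surface term tends to zero. The two limits agree, which
proves Eq.~\ref{eq:positive}.

Equation~\ref{eq:positive} recovers Goto's result
$Q\ge0$~\cite{Goto}, but we need the pointwise information in
Eq.~\ref{eq:pointwise}. Averaging the second inequality there over
$\ell^2<t<2\ell^2$ gives, for any length $\ell$,
\begin{equation}
\sum_{(ij)}\|\xi_{ij}\|^2\le C\left(\ell\,Q+N\|\Psi\|^2/\ell\right).
\label{eq:contact}
\end{equation}
If a sequence $\Psi_n\to0$ is Cauchy with respect to $Q$, its contact
amplitudes therefore tend to zero. Fatou's lemma in $t$ then gives
$Q[\Psi_n]\le\liminf_{n'}Q[\Psi_n-\Psi_{n'}]\to0$, so $Q$ is
closable. Integrating the first inequality against $t^{3/4}dt$ over
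$0<t<1$ gives $\sum_l(\Psi,|p_l|^{1/2}\Psi)\le C(Q+N\|\Psi\|^2)$.
The partition function is then finite at every temperature, by the
min-max principle and the Golden-Thompson inequality.

The second step controls the crowding of the atoms. Let $\delta_i$
be the distance from atom $i$ to the nearest atom of the same spin,
taken as infinite if there is none. We show that
\begin{equation}
\int\sum_i\frac{|\Psi|^2}{\delta_i^2}\le C\,Q[\Psi].
\label{eq:hardy}
\end{equation}
For the free kinetic energy, this inequality is due to Lieb and
Yau~\cite{LY}; see also Ref.~\cite{Visconti}. That result does not
apply here, since the kinetic energy alone is infinite. It suffices
to treat the up atoms, with $N_\uparrow\ge2$. Let $\delta(\bx)$ be
the distance from $\bx$ to the set $X'$, and put
$$S=\int|\psi|^2/\delta^2,\qquad J=\int|\xi|^2/\delta .$$
Both are finite on ${\cal D}$. We will bound $J$ using $Q$ and a
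small multiple of $S$, and then bound $S$ using $Q+J$.

Fix $\kappa\ge1$, and let $r$ run over the integer powers of 2. Where
$r/2<\delta(\bx)\le r$, average the second inequality of
Eq.~\ref{eq:pointwise} over $\ell^2<t<2\ell^2$, with $\ell=\kappa r$.
In this range $|\nabla^2g_t|\le C\ell^{-2}g_{4\ell^2}$, so that
$|u_t|^2\le C\ell^{-4}g_{4\ell^2}*|\psi|^2$. Dividing by $\delta$ and
integrating, we find
\begin{equation}
J\le C\kappa\,Q+\frac{C}{\kappa}\int|\Psi|^2\sum_r\frac1{r^2}\sum_iI_i(r).
\label{eq:Jfirst}
\end{equation}
Here $i$ runs over the up atoms, and $I_i(r)\le1$ is the integral of
$g_{4\ell^2}(\bx-\bx_i)$ over the union of the balls of radius $r$
about the other up atoms. For every configuration,
\begin{equation}
\sum_iI_i(r)\le C\sum_i\min(1,r/\delta_i)^3 .
\label{eq:packing}
\end{equation}
The atoms with $\delta_i\le r$ clearly obey this bound. For the
others, $I_i\le Cr^3\sum_{j\ne i}\tilde g(\bx_i-\bx_j)$, where
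$\tilde g(\bx)$ is the maximum of $g_{4\ell^2}$ within distance $r$
of $\bx$. This function decreases radially, and $\int\tilde g\le C$.
Assign each term of the double sum to whichever of its two atoms has
the smaller $\delta$, say atom $k$. All partners of $k$ have
$\delta\ge\max(r,\delta_k)$, so they are at least this far from each
other and from $\bx_k$. Comparison with an integral over disjoint
balls bounds the sum of $\tilde g$ over these partners by
$C\max(r,\delta_k)^{-3}$. This proves Eq.~\ref{eq:packing}. Since
$\sum_rr^{-2}\min(1,r/\delta_i)^3\le C\delta_i^{-2}$, we obtain
\begin{equation}
J\le C\,(\kappa\,Q+S/\kappa).
\label{eq:J}
\end{equation}

Next we split $\psi$ into parts that vary on scales above and below
$\delta$, using Calder\'on's reproducing formula. Choose a smooth
radial function $G$, supported in $|\bx|\le1/2$, with
$\int_0^\infty\hat G(\sqrt s)\,e^{-s}ds=1$, and put
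$G_t=t^{-3/2}G(\bx/\sqrt t)$. Then $\psi=\int_0^\infty G_t*u_t\,dt$.
Let $\psi_1$ and $\psi_2$ be the parts obtained by restricting
$u_t(\bx')$ to $t\ge\delta(\bx')^2$ and to $t<\delta(\bx')^2$. For
almost every $X'$ the integrals converge in $L^2$, at small $t$ by
Eq.~\ref{eq:pointwise} and at large $t$ because $\psi$ has compact
support. Since $\int dt\,k^2|\hat G(\sqrt t\,k)|^2$ is a constant,
the Schwarz inequality in momentum space gives
$$\int|\nabla\psi_1|^2\le C\int\!\!\int_{\delta^2}^\infty dt\,|u_t|^2 .$$
A point $\bx'$ contributes to $\psi_2(\bx)$ only if
$|\bx-\bx'|<\delta(\bx')/2$, and then
$1/2\le\delta(\bx)/\delta(\bx')\le3/2$. The Schwarz inequality with
weights $t^{\pm3/4}$ therefore gives
$$\int\frac{|\psi_2|^2}{\delta^2}\le
C\int\!\!\int_0^{\delta^2}dt\left(\frac{t}{\delta^2}\right)^{3/4}|u_t|^2 .$$
Insert the first inequality of Eq.~\ref{eq:pointwise}. The two
integrals of $t^{-3/2}$ equal $2/\delta$ and $4/\delta$, and hence
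\begin{equation}
Y\equiv\int\left(|\nabla\psi_1|^2+|\psi_2|^2/\delta^2\right)\le C\,(Q+J).
\label{eq:Y}
\end{equation}

It remains to show that $S\le CY$. For $N_\uparrow\le8$, this follows
from the ordinary Hardy inequality for $\psi_1$ about each point of
$X'$. Otherwise we use the local exclusion principle of Dyson and
Lenard~\cite{DL}, with a subdivision in the manner of
Ref.~\cite{LS}. Start from a large cube containing all the atoms,
and divide every cube that holds at least nine up atoms into eight.
Let $\ell_\Gamma$ and $N_\Gamma$ be the side and the up-atom number of
a final cube $\Gamma$, and let $\ell_i$ be the side of the final cube
of atom $i$. A divided cube has at most 64 up atoms in its undivided
children, and it contains some final cube with $N_\Gamma\ge2$.
Summing a geometric series over the ancestors of each such $\Gamma$
gives
$$\sum_i\ell_i^{-2}\le C\sum_\Gamma(N_\Gamma-1)_+\,\ell_\Gamma^{-2}.$$

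For $\bx\in\Gamma$, the value of $N_\Gamma$ and the condition that
$\Gamma$ be final depend only on $X'$. At most one up atom occupies
the constant orbital of $\Gamma$. The expectation of
$(N_\Gamma-1)_+$ over configurations in which $\Gamma$ is final is
thus bounded by the corresponding integral over $X'$ of
$$\int_\Gamma|\psi-\psi_\Gamma|^2\le
C\ell_\Gamma^2\int_\Gamma\left(|\nabla\psi_1|^2+|\psi_2|^2/\delta^2\right),$$
where $\psi_\Gamma$ is the mean of $\psi$ in $\Gamma$. We have used
the Poincar\'e inequality for $\psi_1$, and the bound
$\delta\le C\ell_\Gamma$, which holds because the parent cube
contains other up atoms. For each $X'$, every $\bx$ lies in one final
cube. Summation over $\Gamma$ gives
$\int|\Psi|^2\sum_i\ell_i^{-2}\le CY$.

The final cube of $\bx$ contains at most seven points $\bx_j$ of
$X'$. For each of them, Hardy's inequality gives
$\int_\Gamma|\psi_1|^2/|\bx-\bx_j|^2\le
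C\int_\Gamma(|\nabla\psi_1|^2+\ell_\Gamma^{-2}|\psi_1|^2)$. Writing
$\psi_1=\psi-\psi_2$ in the last term, we see that the atoms whose
nearest up neighbor lies in the same final cube contribute at most
$CY$ to $S$. So do the atoms with $\ell_i<12\delta_i$. Now translate
the initial cube at random, uniformly over a cube of one quarter its
side. With probability at least $1/2$, atom $i$ and its nearest up
neighbor share a grid cube whose side lies in $[6\delta_i,12\delta_i)$.
One of the two cases above then applies. Averaging over the
translation gives $S\le CY$. Equations~\ref{eq:J} and~\ref{eq:Y} now
yield $S\le C(\kappa Q+S/\kappa)$, and a large fixed $\kappa$ proves
Eq.~\ref{eq:hardy}.

The third step is the cut. Let $\rho_{ij}$ be the smaller of $d$ and
the distance from $\mathbf{R}_{ij}$ to the nearest third atom. That
atom has the spin of $i$ or of $j$. Hence, for $r_{ij}\le\rho_{ij}$,
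we have $\rho_{ij}^{-2}\le C(\mu_i+\mu_j)$, where
$\mu_i=d^{-2}+\delta_i^{-2}$. Let $\lambda_{ij}$ be a fixed smooth
function of $r_{ij}/\rho_{ij}$ that falls from 1 to 0 between $1/4$
and $1/2$. We call $(ij)$ a close pair if $\lambda_{ij}>0$. Its
members are each other's unique nearest neighbors, so an atom belongs
to at most one close pair. Define
$$\mathbf{A}_i=\sum_j\lambda_{ij}\frac{\bx_i-\bx_j}{r_{ij}^2},\qquad
\mathbf{D}_i=\nabla_i+\mathbf{A}_i,\qquad
q_i[\Psi]=|\mathbf{D}_i\Psi|^2+(\nabla_i\cdot\mathbf{A}_i-\mathbf{A}_i^2)|\Psi|^2 .$$
The coefficient of $|\Psi|^2$ vanishes unless atom $i$ belongs to a
close pair with $r_{ij}\ge\rho_{ij}/4$, and it is then bounded by
$C(\mu_i+\mu_j)$.

Substitute
$|\nabla_i\Psi|^2=|\mathbf{D}_i\Psi|^2-\mathbf{A}_i\cdot\nabla_i|\Psi|^2
-\mathbf{A}_i^2|\Psi|^2$ in Eq.~\ref{eq:form} and integrate by parts.
The surface terms cancel exactly. Besides $\sum_i\varphi(\bx_i)q_i$,
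each close pair leaves the term
$\lambda_{ij}[\nabla\varphi(\bx_i)-\nabla\varphi(\bx_j)]\cdot(\bx_i-\bx_j)|\Psi|^2/r_{ij}^2$.
Thus
\begin{equation}
\Big|Q_\varphi-\int\sum_i\varphi(\bx_i)\,q_i\Big|\le
N\,\|\nabla\nabla\varphi\|_\infty\|\Psi\|^2 .
\label{eq:localenergy}
\end{equation}
Taking $\varphi=1$ and using Eq.~\ref{eq:hardy}, we find
\begin{equation}
\int\sum_i\left(|\mathbf{D}_i\Psi|^2+\mu_i|\Psi|^2\right)\le
C\left(Q+N\|\Psi\|^2/d^2\right).
\label{eq:control}
\end{equation}
In particular, $Q_\varphi$ extends continuously to the closure of
${\cal D}$, and ${\cal E}$ is well defined.

Now divide space into slabs, labeled by $\sigma$, using either one
plane or parallel planes of spacing $L$. Let
$f(\bx)=\sum_\sigma f_\sigma(\bx)|\sigma\rangle$ be a unit vector with
nonnegative components. It equals $|\sigma\rangle$ in slab $\sigma$,
except within distance $d$ of a plane, where it rotates from one
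label to the next with $|\nabla f|\le1/d$. To an atom that is in no
close pair, assign the vector $f(\bx_i)$. To a close pair, assign
\begin{equation}
(1-\lambda_{ij})\,f(\bx_i)\otimes f(\bx_j)
+\lambda_{ij}\sum_\sigma f_\sigma(\mathbf{R}_{ij})\,|\sigma\rangle\otimes|\sigma\rangle,
\label{eq:pair}
\end{equation}
divided by its norm, which is at least $1/\sqrt2$. Let
$\chi_{\boldsymbol\sigma}$, with
$\boldsymbol\sigma=(\sigma_1,\dots,\sigma_N)$, be the components of
the tensor product of all these vectors. They are Lipschitz on the
support of $\Psi$, and they form a partition of unity,
$\sum\chi_{\boldsymbol\sigma}^2=1$. Other partitions of unity have
been applied to zero-range systems in Refs.~\cite{MSimp,Goto}.

This partition has three useful properties. Two atoms with
$\lambda_{ij}=1$ always receive the same label. An atom labeled
$\sigma$ lies within $2d$ of slab $\sigma$. Finally, if $\Theta_i$ is
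the indicator that atom $i$ is within $2d$ of a plane, then
\begin{equation}
\sum_{\boldsymbol\sigma}\sum_i|\nabla_i\chi_{\boldsymbol\sigma}|^2\le C\sum_i\Theta_i\,\mu_i .
\label{eq:gradient}
\end{equation}
Indeed, the factors are real unit vectors, so their squared gradients
add. The full gradient of a pair factor is at most $C/\rho_{ij}$, and
the factor is a constant basis vector unless $\Theta_i=\Theta_j=1$.

Move the atoms labeled $\sigma$ by a similarity transformation
$T_\sigma$ with scale factor $\alpha_\sigma\in[1/2,2]$. We require
that the slabs, widened by $2d$ on each side, have separated images.
The formula
$$(V\Psi)(T_{\sigma_1}\bx_1,\dots,T_{\sigma_N}\bx_N)
=\Big(\prod_i\alpha_{\sigma_i}^{-3/2}\Big)\,
(\chi_{\boldsymbol\sigma}\Psi)(\bx_1,\dots,\bx_N)$$
defines $V\Psi$ on these images, and we set it to zero elsewhere. The
map $V$ is an isometry. It preserves antisymmetry and neither creates
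nor breaks a contact, so it maps ${\cal D}$ into itself. Changing
variables and integrating by parts as before, we have
$Q[V\Psi]=\sum_{\boldsymbol\sigma}\int\sum_i\alpha_{\sigma_i}^{-2}\,
q_i[\chi_{\boldsymbol\sigma}\Psi]$. With
$w_i=\sum_{\boldsymbol\sigma}\chi_{\boldsymbol\sigma}^2\alpha_{\sigma_i}^{-2}$,
this becomes
$$Q[V\Psi]=\int\sum_i\Big[w_i\,q_i+\nabla_iw_i\cdot{\rm Re}\,(\Psi^*\mathbf{D}_i\Psi)
+\sum_{\boldsymbol\sigma}\alpha_{\sigma_i}^{-2}|\nabla_i\chi_{\boldsymbol\sigma}|^2|\Psi|^2\Big].$$
Let $\alpha(\bx)$ be the scale factor of the slab containing $\bx$.
The weight $w_i$ depends only on the factor that contains atom $i$,
and it equals $\alpha(\bx_i)^{-2}$ unless all atoms of that factor
have $\Theta=1$. The gradient bounds above and the Schwarz inequality
give
\begin{equation}
\Big|Q[V\Psi]-\int\sum_i\alpha(\bx_i)^{-2}q_i\Big|\le
C\int\sum_i\Theta_i\left(|\mathbf{D}_i\Psi|^2+\mu_i|\Psi|^2\right).
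\label{eq:cut}
\end{equation}
The cost of the cut is thus confined to thin layers about the planes.
By Eq.~\ref{eq:control}, $V$ is bounded in the form norm, and
Eq.~\ref{eq:cut} extends to all states of finite energy.

We can now deform the equilibrium state. An isometry preserves the
entropy, and the Gibbs state minimizes the free energy, so no isometry
can lower the mean energy. The same holds for a ground state. Applied
to small translations and dilations of the whole cloud, this gives
the exact relations
\begin{equation}
\langle\nabla U\rangle=0,\qquad 2K=\langle\bx\cdot\nabla U\rangle .
\label{eq:exact}
\end{equation}
The second is Eq.~\ref{eq:global}. It implies $K\le B/2$, so the
average per atom of Eq.~\ref{eq:control} is at most $CB$.

Set $\epsilon=8d/L$ and $\tau=\pm\sqrt\epsilon$. Cut the cloud at the
plane $z=s$, and let $H_s$ be the half-space that does not contain
the origin. Leave the other half fixed, and displace $H_s$ by
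$\tau\mathbf{w}+8d\,{\rm sgn}(s)\,\hat{\mathbf{z}}$. Here $\mathbf{w}$
is either the dilation $\bx-s\hat{\mathbf{z}}$ or one of the slides
$L\hat{\bx}$ and $L\hat{\mathbf{y}}$. The widened halves are then
separated, and Eq.~\ref{eq:trap} applies with $\theta=|\tau|+\epsilon$.
In $H_s$, we have $\alpha^{-2}=1-\frac23\tau\nabla\cdot\mathbf{w}+O(\epsilon)$.
By Eq.~\ref{eq:cut}, the energy per atom therefore changes by at most
$\tau{\cal R}(s)+C\epsilon B+C\gamma(s)$, where
\begin{align*}
{\cal R}(s)&=\langle1_{H_s}\mathbf{w}\cdot\nabla U\rangle
-\frac23(\nabla\cdot\mathbf{w})\,\overline{\int\sum_i1_{H_s}(\bx_i)\,q_i}\,,\\
\gamma(s)&=\overline{\int\sum_i\Theta_i\left(|\mathbf{D}_i\Psi|^2+[\mu_i+b(\bx_i)]\,|\Psi|^2\right)}.
\end{align*}
The term $b(\bx_i)$ accounts for atoms whose label differs from their
side of the plane. Since $\int\Theta_i\,ds=4d$, we have
$\int\gamma\,ds\le CdB$. The energy change is nonnegative for both
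signs of $\tau$, so
\begin{equation}
|{\cal R}(s)|\le C\sqrt\epsilon\,B+C\gamma(s)/\sqrt\epsilon .
\label{eq:half}
\end{equation}
This is a virial theorem for the part of the cloud beyond a plane.

Consider next a layered field,
\begin{equation}
\bv=\Phi'(z)\,\bx_\perp+\Phi(z)\,\hat{\mathbf{z}}+\mathbf{h}(z),
\qquad\nabla\cdot\bv=3\Phi',
\label{eq:layered}
\end{equation}
where $\bx_\perp=(x,y,0)$ and $\mathbf{h}\perp\hat{\mathbf{z}}$.
Suppose that $|\Phi''|+|\mathbf{h}'|/L$ is at most $1/L$ and has
integral at most 1, and that $|\Phi'''|\le1/L^2$. Taylor's formula
reads
$$\bv=\bv(0)+\Phi'(0)\,\bx+\int ds\,{\rm sgn}(s)\,1_{H_s}
\left[\Phi''(s)(\bx-s\hat{\mathbf{z}})+\mathbf{h}'(s)\right].$$
The first two terms obey Eq.~\ref{eq:balance} exactly, by
Eq.~\ref{eq:exact}. For the third, integration of Eq.~\ref{eq:half}
gives an error of at most $C\sqrt\epsilon\,B+CdB/(L\sqrt\epsilon)$.
Passing from the $q_i$ to ${\cal E}$ by Eq.~\ref{eq:localenergy} adds
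at most $C/L^2\le C\epsilon^2B$. We obtain the local virial theorem,
\begin{equation}
\left|\langle\bv\cdot\nabla U\rangle-\frac23\int d^3x\,{\cal E}\,\nabla\cdot\bv\right|
\le C\,B\sqrt{\frac dL}\,.
\label{eq:local}
\end{equation}
If $\mathbf{h}=0$, no slides are used. The term $L$ can then be
omitted for $\nu=x,y$ in the condition following Eq.~\ref{eq:trap}.

Equation~\ref{eq:local} also holds for {\it every} smooth field
supported in $|\bx|\le L$ with $|\nabla^k\bv|\le L^{1-k}$ for
$0\le k\le5$, provided that $b$ satisfies Eq.~\ref{eq:trap} for all
orientations of the axes. To see this, use the Radon inversion
formula,
$$\bv(\bx)=\int_{|\bn|=1}d\bn\;\mathbf{F}(\bn,\bn\cdot\bx),\qquad
\mathbf{F}(\bn,s)=-\frac1{8\pi^2}\,\partial_s^2\int_{\bn\cdot\bx=s}\bv .$$
Write $\mathbf{F}=3\Phi\,\bn+\mathbf{F}_\perp$, with
$\mathbf{F}_\perp\perp\bn$. On the unit sphere, the tangential
gradient of a function has the same integral as $2\bn$ times that
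function. For $\Phi(\bn,\bn\cdot\bx)$ this gives
$\int2\bn\Phi=\int(\nabla_\bn\Phi+\bx_\perp\partial_s\Phi)$, where
$\nabla_\bn$ is the tangential gradient at fixed $s$ and
$\bx_\perp=\bx-\bn(\bn\cdot\bx)$. Hence
$$\bv=\int d\bn\left[\partial_s\Phi\;\bx_\perp+\Phi\,\bn
+(\mathbf{F}_\perp+\nabla_\bn\Phi)\right].$$
Each integrand is a layered field with axis $\bn$. It vanishes for
$|s|>L$, and it obeys $|\Phi''|\le C/L$, $|\Phi'''|\le C/L^2$, and
$|\mathbf{h}'|\le C$. Integrating Eq.~\ref{eq:local} over $\bn$ proves
the assertion.

To compare the axes of an elongated cloud, we use many parallel
cuts. Let $M={\rm diag}[\,1+\tau,\ 1,\ (1+\epsilon)/(1+\tau)\,]$. One
of its entries exceeds 1 and another is smaller than 1, so there is a
unit vector $\mathbf{e}$ in the $xz$ plane with $|M\mathbf{e}|=1$. Let
$\bn$ be a unit normal to $\mathbf{e}$ and $\hat{\mathbf{y}}$, and let
$O$ be the rotation about the $y$ axis with $O\mathbf{e}=M\mathbf{e}$.
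Then
$$M\bx=O\bx+(\bn\cdot\bx)\,\mathbf{c},\qquad|\mathbf{c}|\le C|\tau|,\qquad
\mathbf{c}\cdot O\bn=\det M-1=\epsilon .$$
This factorization is familiar from the theory of crystal
twinning~\cite{BJ}. Take slabs of thickness $L$ centered at
$\bn\cdot\bx=s+\sigma L$, and move them rigidly by
$$T_\sigma\bx=O\bx+(s+\sigma L)\,\mathbf{c}=M\bx+\zeta\,\mathbf{c},
\qquad\zeta=s+\sigma L-\bn\cdot\bx .$$
Adjacent slabs move apart by $\epsilon L=8d$, which gives the required
separation.

Average over $0\le s<L$. The mean of $\Theta_i$ is $4d/L$, so
Eq.~\ref{eq:cut} bounds the mean change of $K$ by $C\epsilon B$. Since
$|\zeta|\le L$, Eq.~\ref{eq:trap} applies with $\theta=C|\tau|$. At
fixed positions, $\zeta$ would average to zero if every atom carried
the label of its own slab. A different label changes $\zeta$ by $L$
and has probability at most $4d/L$, so the mean of $\zeta$ is at most
$4d$ in magnitude. The mean energy change is therefore at most
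$\tau\langle x\,\partial_xU-z\,\partial_zU\rangle+C\epsilon B$. It is
nonnegative for both signs of $\tau$, and hence
\begin{equation}
|\langle x\,\partial_xU\rangle-\langle z\,\partial_zU\rangle|\le C\,B\sqrt{d/L}.
\label{eq:isotropy}
\end{equation}
The same holds with $y$ in place of $x$. With Eq.~\ref{eq:exact}, this
gives the energy in terms of the virial along one axis,
\begin{equation}
\left|E-\left\langle U+\frac32\,z\,\frac{\partial U}{\partial z}\right\rangle\right|
\le C\,B\sqrt{\frac dL}\,.
\label{eq:oneaxis}
\end{equation}
The constants in Eqs.~\ref{eq:local} and~\ref{eq:oneaxis} do not
depend on the atom numbers, the temperature, or the trap.

The proof extends to a finite scattering length $a$. The term
$-\sum\|\xi_{ij}\|^2/(8\pi a)$ is then added to $Q$, and it has
relative form bound zero by Eq.~\ref{eq:contact}. Let $I$ be its
average per atom. Its density is
${\cal I}=-\hbar^2{\cal C}/(4\pi ma)$, where ${\cal C}$ is Tan's
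contact density divided by $N$. We keep $K$ and ${\cal E}$ for the
contribution of $Q$. A dilation now gives
$2K+I=\langle\bx\cdot\nabla U\rangle$. For $a<0$, both terms are
nonnegative, so $K+|I|\le B$. For $a>0$, Eq.~\ref{eq:contact} gives
$|I|\le K+C/a^2$, so $K+|I|\le CB$ if we add $\hbar^2/(2ma^2)$ to $b$.

Under $V$, a contact with label $\sigma$ is simply weighted by
$\alpha_\sigma^{-1}$. Rigid moves therefore leave $I$ unchanged, and
Eq.~\ref{eq:isotropy} holds as it stands. A dilation of $H_s$ adds
$-\int_{H_s}{\cal I}$ to ${\cal R}(s)$ and
$\int_{|z-s|\le2d}|{\cal I}|$ to $\gamma(s)$, which preserves the bound
on $\int\gamma\,ds$. Equation~\ref{eq:local} thus holds with
$2{\cal E}/3$ replaced by
\begin{equation}
\frac{2{\cal E}+{\cal I}}{3}=\frac23\,{\cal E}_a+\frac{\hbar^2{\cal C}}{12\pi ma},
\label{eq:tan}
\end{equation}
where ${\cal E}_a={\cal E}+{\cal I}$ is the full internal energy
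density. This is the pressure found by Tan for the uniform
gas~\cite{Tan}, now obtained locally in a trap. The error bound is
uniform over all negative $a$.

As an example, take a unitary gas in a harmonic trap with largest
frequency $\omega$. We can use
$b=\sum_\nu m\omega_\nu^2(|x_\nu|+L)^2$. Choosing $m\omega^2L^2=E$
gives $E\le B\le8E$ and $d/L\le\hbar\omega/E$.
Equation~\ref{eq:oneaxis} becomes
\begin{equation}
\left|E-3m\omega_z^2\langle z^2\rangle\right|\le C\sqrt{\hbar\omega E}.
\label{eq:harmonic}
\end{equation}
No smallness condition is needed here, since the left side never
exceeds $2E$. The axial formula of Ref.~\cite{TKT} is thus
asymptotically exact as $E/\hbar\omega\to\infty$, whatever the phase
of the gas and however elongated the trap. The largest frequency must
appear in the bound. For a fully polarized gas with
$\omega_z\to\infty$, we have $E\simeq\hbar\omega_z/2$, and the left
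side is asymptotic to $\hbar\omega_z$.

For a trap of fixed shape, the relative error is $O(N^{-1/6})$ at all
temperatures. Indeed, half of the majority atoms lie within a radius
$R$, where $R^2$ is twice their mean square radius in the given
configuration. Balls of radius $\delta_i/2$ about these atoms are
disjoint, so $\sum\delta_i^3\le CR^3$ and
$\sum\delta_i^{-2}\ge N^{5/3}/(CR^2)$. Adding the trap energy and
using Eq.~\ref{eq:hardy} gives $E\ge\hbar\omega_{\min}N^{1/3}/C$.

The axial distribution of the energy requires less. Take
$\mathbf{h}=0$ in Eq.~\ref{eq:layered}, keep $L$ only in the $z$ term
of $b$, and choose $m\omega_z^2L^2=E$. Then
\begin{equation}
\left|\int d^3x\,\Phi'(z)\,{\cal E}
-\frac m2\left\langle\Phi'(z)\,(\omega_x^2x^2+\omega_y^2y^2)+\omega_z^2\,z\,\Phi(z)\right\rangle\right|
\le C\sqrt{\hbar\omega_zE}.
\label{eq:profile}
\end{equation}
Only $\omega_z$ enters the error. A single $x$-$z$ image of a
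cylindrically symmetric cloud therefore gives smooth axial averages
of the energy density, even when the transverse motion is quantized
and the three-dimensional LDA fails.

Anharmonic traps are handled in the same way. The harmonic choice of
$b$ remains valid whenever $\nabla U(0)=0$ and the Hessian of $U$ lies
between $\pm m\,{\rm diag}(\omega_x^2,\omega_y^2,\omega_z^2)$. This
includes gaussian and standing wave potentials, with a harmonic term
added so that a Gibbs state exists. We have not evaluated $C$, so the
bounds fix the scaling of the corrections but do not yet provide
numerical error bars for an experiment. We also do not know whether
the power $1/2$ of $d/L$ is optimal for large clouds.

\end{document}
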